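\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\title{Divergence of M\o ller--Plesset Perturbation Theory for the Hydride Ion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\o ller--Plesset perturbation theory expands the ground state energy of an atom around the Hartree--Fock approximation. We prove that this series diverges for the hydride ion H$^-$. No basis set or other approximation is involved. The divergence is caused by a singularity of the kind predicted by Stillinger: at a negative value of the coupling constant the ground state reaches the threshold at which both electrons escape as a bound pair. We show that such a singular point exists for every two-electron atom with nuclear charge $Z\geq1$, and that it lies inside the unit disc when $Z=1$. The proof rests on a Schur complement reduction at the threshold.
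\end{abstract}

\maketitle

\section{\bf Introduction and outline of the main results}

\subsection{Basic set up}
We consider two electrons in the field of a fixed nucleus of charge $Z\geq 1$. In atomic units the Hamiltonian is
$$
H= h\otimes 1+1\otimes h+\frac{1}{|x_1-x_2|}\, , \qquad h=-\frac12\Delta-\frac{Z}{|x|}\, ,
$$
acting in $L^2(\R^6)$. Spin singlets correspond to symmetric functions. The hydride ion has $Z=1$ and helium has $Z=2$.

The restricted Hartree--Fock orbital $\varphi$ is the positive normalized minimizer of
\begin{equation}\label{hf}
\E(\varphi)=2\la\varphi,h\varphi\ra+\iint\frac{|\varphi(x)|^2|\varphi(x')|^2}{|x-x'|}\,dx\,dx'.
\end{equation}
It defines the direct potential, the exchange operator and the Fock operator,
$$
J(x)=\int\frac{\varphi(x')^2}{|x-x'|}\,dx',\qquad (Ku)(x)=\varphi(x)\int\frac{\varphi(x')u(x')}{|x-x'|}\,dx',\qquad f_0=h+2J-K .
$$
Following M\o ller and Plesset \cite{mp}, one puts $H_0=f_0\otimes1+1\otimes f_0$ and
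$$
H(\lambda)=H_0+\lambda(H-H_0).
$$
The lowest eigenvalue of $H_0$ is simple and isolated. Hence the lowest eigenvalue of $H(\lambda)$ is given near $\lambda=0$ by a power series
\begin{equation}\label{series}
\sum_{n\geq0}e_n\lambda^n
\end{equation}
with radius of convergence $\varrho(Z)>0$. The sum $e_0+e_1$ is the Hartree--Fock energy. The next partial sums at $\lambda=1$ are the approximations MP2, MP3, MP4, which are among the standard tools of quantum chemistry.

Whether \eqref{series} converges at $\lambda=1$ is an old question. Computations in finite bases have shown divergent behavior even for small closed shell systems \cite{ockj,lass}. Stillinger \cite{st2} proposed an explanation. For $\lambda<0$ the electrons attract each other while the mean field becomes more repulsive. At some critical coupling they should therefore leave the nucleus together, and the energy should be singular there. This {\it M\o ller--Plesset critical point} has been studied numerically, see \cite{sgwa} and the review \cite{mbl}. It cannot occur in a finite basis, where there is no continuous spectrum.

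The closest rigorous work known to us is due to Herman and Hagedorn \cite{hh}. They ask whether the series converges for two-electron systems, and they prove that for large $Z$ there is no singularity in the real interval $[-1,1]$. To our knowledge, neither the existence of the critical singularity nor the divergence of the series has been proved for any atom or ion.

\subsection{Main results}
We settle the first problem for all two-electron atoms with $Z\geq 1$, and the second for H$^-$. The precise statements are Theorems \ref{thm-1} and \ref{thm-2}. It is convenient to write $\lambda=-s$ and
\begin{equation}\label{Hs}
H_s:=H(-s)=f_s\otimes 1+1\otimes f_s-\frac{s}{|x_1-x_2|}\, ,\qquad f_s=h+(1+s)(2J-K).
\end{equation}
Let $E(s)=\inf\sigma(H_s)$. For $s>0$ the two electrons can form a free bound pair of energy $-s^2/4$, so that $E(s)\leq -s^2/4$.

\subsection*{The critical point}
For every $Z\geq1$ there is a finite $s_*>0$ such that $E$ is real analytic on $[0,s_*)$,
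$$
E(s_*)=-s_*^2/4,
$$
and $E|_{[0,s_*)}$ has no analytic continuation to a neighborhood of $s_*$. In particular $\varrho(Z)\leq s_*<\infty$.

The last assertion is the main difficulty. An eigenvalue which reaches a threshold need not be singular there, since it might continue as an embedded eigenvalue. This possibility has been debated at length for the $1/Z$ expansion \cite{st1,re,bfhm,tlo}. Moreover, the escaping pair sees a repulsive Coulomb barrier, so the results on short range thresholds in \cite{ks} do not apply. For the effect of such barriers on threshold states see \cite{hhs,hjl}.

\subsection*{The hydride ion}
For $Z=1$ we prove that $s_*\leq 0.999$. Hence
$$
\limsup_{n\to\infty}|e_n|^{1/n}>1 ,
$$
and the M\o ller--Plesset series of H$^-$ diverges. The proof uses explicit trial functions, and all its arithmetic can be checked with a pocket calculator.

\subsection*{The method}
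Our starting point is the work of Breuer and Kova\v{r}\'{\i}k \cite{bk}, which builds on \cite{jn}. They show that a threshold eigenvalue of the Pauli operator turns into a resonance when it is pushed into the continuum. To do so they apply the Schur--Livsic--Feshbach--Grushin (SLFG) formula, twice in the degenerate case, and expand the resulting scalar function at the threshold.

We use the same scheme to show that the ground state of $H_s$ cannot survive as an eigenvalue. The first reduction is onto the channel of the escaping pair, and the second is onto a single vector. Unlike in \cite{bk}, no sign condition on the perturbation is available, so the eigenvalue might meet the threshold tangentially. We treat contact of any order by a Phragm\'en--Lindel\"of argument.

Several other ingredients have known precedents. Reductions at two-cluster thresholds are developed in \cite{sw}. Gevrey bounds for resolvents with slowly decaying repulsive potentials appear in \cite{wa}. The weighted estimates follow \cite{ct}, and Lemma \ref{lem-decay} is a uniform one-dimensional variant of the decay theorem of \cite{fh}.

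\begin{rem}
We do not determine $\varrho(Z)$, and we do not decide whether the series converges for helium. Our argument uses the positivity of the ground state, so it does not cover three or more electrons.
\end{rem}

\subsection{Organization of the paper}
Section \ref{sec-prelim} collects the facts we need about $\varphi$ and $H_s$, including a criterion for the absence of binding. The critical point is treated in Section \ref{sec-crit} and the hydride ion in Section \ref{sec-hydride}. The appendices contain a localization argument and two explicit computations.

\section{\bf Preliminaries and notation}\label{sec-prelim}

\subsection{Notation}
We write $\la r\ra=(1+r^2)^{1/2}$. Inner products are linear in the second argument. A radial function $U$ on $\R^3$ is identified with $u(r)=\sqrt{4\pi}\,rU(r)\in L^2(\R_+)$, so that $-\Delta$ becomes $-d^2/dr^2$ with the Dirichlet condition. By $\HH$ we denote the subspace of $L^2(\R^6)$ of functions invariant under $x_1\leftrightarrow x_2$ and under simultaneous rotations of $x_1,x_2$.

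In the coordinates $X=(x_1+x_2)/2$, $y=x_1-x_2$ we have
$$
H_s=-\tfrac14\Delta_X+k_s+\mathcal V_s,\qquad k_s=-\Delta_y-\frac{s}{|y|}\, .
$$
Here $\mathcal V_s$ is the sum over both electrons of $-Z/|x|+(1+s)(2J-K)$. We write $K_1,K_2$ for the two exchange operators, and the superscript ``loc'' means that they are omitted. For $s>0$ the two lowest eigenvalues of $k_s$ are $-s^2/4$ and $-s^2/16$, and its ground state is
$$
\chi_s(y)=(s^3/8\pi)^{1/2}e^{-s|y|/2}.
$$
We put
$$
I_su=\chi_s(y)u(X),\qquad I_s^{T}\Psi=\int\chi_s(y)\Psi(y,X)\,dy,\qquad P_s=I_sI_s^T,\qquad Q_s=1-P_s .
$$
These operators are holomorphic for $\re s>0$. The projection $P_s$ commutes with $k_s$ and with all operators acting on $X$ alone. For large $|X|$ the pair sees the potential $a(s)/|X|$, where
$$
a(s)=4(1+s)-2Z .
$$

\subsection{The SLFG formula}\label{ssec-slfg}
Let $(a_{ij})$ be a $2\times2$ block operator with $a_{22}$ invertible, and let $S=a_{11}-a_{12}a_{22}^{-1}a_{21}$ be its Schur complement. We use two consequences of the SLFG formula \cite{jn,bk}. First, the kernel of $(a_{ij})$ consists of the vectors $(u,-a_{22}^{-1}a_{21}u)$ with $Su=0$. Second, if $(a_{ij})$ is self-adjoint and $a_{22}>0$, then $(a_{ij})\geq0$ if and only if $S\geq0$.

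\subsection{The Hartree--Fock state}
For $Z\geq1$ the functional \eqref{hf} has a normalized minimizer $\varphi$. It is unique up to a phase, positive and radial, and it is the ground state of $h+J$; see \cite{bbl} and \cite[Sec.~VII]{li}. Let $\eps_0\leq0$ be the corresponding eigenvalue. If $\eps_0=0$, then $\varphi$ would be superharmonic because $J\leq 1/|x|$, and this is impossible for a positive function in $L^2(\R^3)$. Hence $\eps_0<0$ and $\varphi$ decays exponentially.

The Cauchy--Schwarz inequality gives $K\leq J$, and clearly $K\varphi=J\varphi$. So $\eps_0$ is the simple lowest eigenvalue of $f_0$, and $E(0)=2\eps_0$.

Put $\kappa=\|\nabla\varphi\|$, $\nu=J(0)$ and $\gamma=\la\varphi,J\varphi\ra$. Stationarity under scaling, the trial functions $e^{-\zeta|x|}$, and the bounds $J\leq1/|x|$ and $\la\varphi,|x|^{-1}\varphi\ra\leq\|\nabla\varphi\|$ give
\begin{equation}\label{virial}
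\E(\varphi)=2\eps_0-\gamma=-\kappa^2,\qquad 2Z\nu=2\kappa^2+\gamma,\qquad \kappa\geq Z-\tfrac5{16},\qquad \gamma\leq\nu\leq\kappa .
\end{equation}
By Newton's theorem $Y(r):=rJ(r)$ increases from $0$ to $1$, and $Y''=-4\pi r\varphi^2$. For any bounded $G$ with $G(0)=0$ and $G'\in L^2(\R_+)$, integration by parts yields
\begin{equation}\label{parts}
\int_{\R^3}\frac{G(|x|)}{|x|}\,\varphi^2\,dx=\int_0^\infty G'Y'\,dr .
\end{equation}
In particular $\gamma=\int_0^\infty (Y')^2dr$.

\subsection{The ground state of $H_s$}
The function $E$ is concave, hence continuous. The following proposition is proved in Appendix \ref{app-1}.

\begin{prop}\label{prop-basic}
Let $s\geq0$. Then $E(s)\leq-s^2/4$, and the following holds.
\begin{enumerate}
\item[(i)] If $E(s)$ is an eigenvalue, then it is simple and has a positive eigenfunction, which lies in $\HH$.
\item[(ii)] If $E(s)<-s^2/4$, then $E(s)$ is an isolated eigenvalue and $E$ is real analytic near $s$.
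\item[(iii)] If $E(s)=-s^2/4$, then $s>0$ and $a(s)>0$. Moreover, $Q_s(H_s-E(s))Q_s\geq c\,Q_s$ for some $c>0$.
\end{enumerate}
\end{prop}

A ground state at the threshold cannot decay exponentially.

\begin{lem}\label{lem-slow}
Suppose that $E(s)=-s^2/4$ is an eigenvalue with positive eigenfunction $\psi$. Then $e^{\delta|X|}I_s^T\psi\notin L^2(\R^3)$ for every $\delta>0$.
\end{lem}

\begin{proof}
Fix $\eta>0$ with $8\eta<\delta^2$. Let $\chi\geq0$ be the Dirichlet ground state of $k_s$ in the ball $|y|<\ell$, where $\ell$ is so large that its energy is at most $E(s)+\eta$. Put $b(X)=\int\chi\psi\,dy$. This is a positive radial function in $H^2(\R^3)$, and $b\leq C I_s^T\psi$.

The exchange operators preserve positivity, so $(H_s^{\rm loc}-E(s))\psi\geq0$. We integrate this against $\chi$ and use Green's formula. The boundary term has a sign, because $\psi\geq 0$ and the outer normal derivative of $\chi$ is nonpositive. We obtain
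$$
-\tfrac14\Delta b+\Big(\eta+\sup_{|y|\leq\ell}|\mathcal V_s^{\rm loc}|\Big)\,b\geq0 \qquad\text{for } |X|>\ell.
$$
Hence $-\Delta b+8\eta b\geq0$ for large $|X|$. By the maximum principle $b\geq c\,|X|^{-1}e^{-\sqrt{8\eta}\,|X|}$ there, which proves the claim.
\end{proof}

\subsection{Absence of binding}
For a function $p\geq0$ on $\R_+$ which is bounded together with its derivative we set
\begin{equation}\label{Lambda}
\Lambda_s(r)=\frac12\Big(p'+\frac{2p}{r}-p^2-sp\Big)-\frac Zr+(1+s)J(r).
\end{equation}

\begin{lem}\label{lem-crit}
If $s>0$ and $\Lambda_s\geq0$ for some such $p$, then $E(s)=-s^2/4$.
\end{lem}

\begin{proof}
Write $\hat x=x/|x|$, and consider on $\R^6$ the vector field
$$
{\bf P}=\big(p(|x_1|)\hat x_1+\tfrac s2\hat y,\ p(|x_2|)\hat x_2-\tfrac s2\hat y\big).
$$
Expanding $\|\nabla\Psi+{\bf P}\Psi\|^2\geq0$ gives $-\Delta\geq{\rm div}\,{\bf P}-|{\bf P}|^2$. We have
$$
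{\rm div}\,{\bf P}=\sum_{i=1,2}\Big(p'+\frac{2p}{r}\Big)(|x_i|)+\frac{2s}{|y|},\qquad |{\bf P}|^2\leq\sum_{i=1,2}(p^2+sp)(|x_i|)+\frac{s^2}{2}.
$$
Since $2J-K\geq J$, it follows that $H_s\geq\Lambda_s(|x_1|)+\Lambda_s(|x_2|)-s^2/4$.
\end{proof}

\begin{lem}\label{lem-large}
For every $Z\geq1$ we have $E(s)=-s^2/4$ for all sufficiently large $s$.
\end{lem}

\begin{proof}
We first show that $\nu>Z/2$. The function $u=\sqrt{4\pi}\,r\varphi$ satisfies $u(r)^2\leq r\kappa^2$, so $-Y''\leq\kappa^2$. As $Y'(0)=\nu$, this gives $\gamma\geq\nu^3/(3\kappa^2)$. By \eqref{virial} we have $\nu\geq\kappa^2/Z$, and therefore
$$
\frac\nu Z\geq \xi+\frac{\xi^2}{6Z},\qquad \xi:=\frac{\kappa^2}{Z^2}\geq\Big(1-\frac5{16Z}\Big)^2 .
$$
If $Z\geq1.1$, then $\xi>0.51$. If $1\leq Z\leq1.1$, then $\xi>0.472$ and $\xi^2/(6Z)>0.033$. So $\nu>Z/2$ in both cases.

Now take $p=\theta J$ with $Z/\nu<\theta<2$. Then $r\Lambda_0(r)\to\theta\nu-Z>0$ as $r\to0$, and hence $\Lambda_0\geq-C/\la r\ra$ on $\R_+$. Since $\Lambda_s=\Lambda_0+s(1-\theta/2)J$ and $J\geq c/\la r\ra$, Lemma \ref{lem-crit} applies for large $s$.
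\end{proof}

\section{\bf The critical point}\label{sec-crit}

Define
$$
s_*=\sup\{s>0:\ E \text{ is real analytic on }[0,s)\}.
$$

\begin{thm}\label{thm-1}
Let $Z\geq1$. Then $0<s_*<\infty$ and $E(s_*)=-s_*^2/4$. No function holomorphic near $s_*$ coincides with $E$ to the left of $s_*$. Consequently $\varrho(Z)\leq s_*$.
\end{thm}

The first two assertions are easy. Proposition \ref{prop-basic}(ii) gives $s_*>0$. The function $E(s)+s^2/4$ is analytic on $[0,s_*)$ and negative at $s=0$, so its zeros there are isolated. Hence
\begin{equation}\label{star-bound}
s_*\leq s_1\quad\text{whenever } E(s)=-s^2/4 \text{ on some interval }[s_1,s_2],\ s_1<s_2 .
\end{equation}
Thus $s_*<\infty$ by Lemma \ref{lem-large}. Proposition \ref{prop-basic}(ii) and the maximality of $s_*$ then give $E(s_*)=-s_*^2/4$.

For the rest of this section we argue by contradiction. We assume that $\widetilde E$ is holomorphic near $s_*$ and equals $E$ to the left of $s_*$. Put $s=s_*+t$ and
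$$
z(t)=\widetilde E(s)+s^2/4 .
$$
This function is real for real $t$, is not identically zero, and is $\leq0$ for $t\leq0$. Let $n\geq1$ be the order of its zero at $t=0$. Then
\begin{equation}\label{tau}
z(t)=-\tau(t)^n,
\end{equation}
where $\tau$ is a conformal coordinate with $\tau(0)=0$, real for real $t$ and positive for $t<0$. Throughout, $t$ ranges over a sufficiently small complex neighborhood of zero. We work in $\HH$ and drop the index $s$ from $I,P,Q$.

\subsection{Reduction to the pair channel}
Let $\U=\mathcal V_s-a(s)/\la X\ra$, and define
$$
D(t)=Q(H_s-\widetilde E(s))Q+P(1-\Delta_X)P .
$$
This is a holomorphic family of operators from $H^1$ to $H^{-1}$ which commute with $P$. By Proposition \ref{prop-basic}(iii) it is coercive on $H^1$ at $t=0$, and hence for all small $t$. The Schur complement of $H_s-\widetilde E(s)$ with respect to $P$ is the following operator in $L^2(\R_+)$:
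\begin{equation}\label{L}
L(t)=-\frac14\frac{d^2}{dr^2}+\frac{a(s)}{\la r\ra}-z(t)+N(t),\qquad N(t)=I^T\U I-I^T\U\, QD(t)^{-1}Q\,\U I .
\end{equation}
By Section \ref{ssec-slfg}, $I^T$ maps $\ker(H_s-\widetilde E(s))$ bijectively onto $\ker L(t)$. For real $t$, moreover, $H_s\geq\widetilde E(s)$ on $\HH$ if and only if $L(t)\geq0$.

\begin{lem}\label{lem-N}
The operator $\la r\ra N(t)\la r\ra$ is bounded, holomorphic in $t$, and self-adjoint for real $t$. There are $\delta_0,C>0$ such that
\begin{equation}\label{N-bound}
\big\|e^{\omega}\la r\ra N(t)\la r\ra e^{-\omega}\big\|\leq C
\end{equation}
for all small $t$ and all bounded real Lipschitz functions $\omega$ with $|\omega'|\leq\delta_0$.
\end{lem}

\begin{proof}
We regard $\omega$ as a function of $|X|$ and may assume $\omega(0)=0$. We claim that
\begin{equation}\label{UI}
\big\|\la X\ra^{\alpha}e^{\omega}\,\U I\,\la X\ra^{2-\alpha}e^{-\omega}\big\|\leq C,\qquad\alpha=0,1.
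\end{equation}
The local part of $\U$ commutes with the weights. For $|X|\geq2$ and $|y|\leq|X|$ it is $O(\la y\ra|X|^{-2})$. Its Coulomb singularities are square integrable in $y$, and $\chi_s$ decays exponentially. Hence $\int|\U^{\rm loc}\chi_s|^2dy\leq C\la X\ra^{-4}$, as required. For the exchange part we have
$$
(K_1Iu)(x_1,x_2)=\int\frac{\varphi(x_1)\varphi(x')}{|x_1-x'|}\,\chi_s(x'-x_2)\,u(X')\,dx',\qquad X'=\frac{x'+x_2}2 .
$$
Both $|X|$ and $|X'|$ are at most $|x_1|+|x'|+|x'-x_2|$. So for small $\delta_0$ all weights are absorbed by the exponential decay of $\varphi$ and $\chi_s$. The same applies to $K_2$, and \eqref{UI} follows. Transposition gives the corresponding bound for $I^T\U$.

Conjugation by $e^\omega$ affects only the terms $-\Delta_X$, $K_1$ and $K_2$ in $D(t)$. The first changes by $O(\delta_0)$ as a form on $H^1$. The kernel of $K_1$ is multiplied by $e^{\omega(X)-\omega(X')}$, where $|X-X'|=|x_1-x'|/2$. Hence $K_1$, and likewise $K_2$, changes by $O(\delta_0)$ in norm. For small $\delta_0$ the conjugated operator is thus still coercive, and $\|e^\omega D(t)^{-1}e^{-\omega}\|\leq C$. Inserting these bounds into \eqref{L} proves \eqref{N-bound}. The remaining assertions are clear from \eqref{L}.
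\end{proof}

Let $\D$ be the completion of $C_0^\infty(\R_+)$ with respect to the form
$$
\q(u)=\|u'\|^2+\|\la r\ra^{-1/2}u\|^2 .
$$
The map $u\mapsto\la r\ra^{-1}u$ is compact from $\D$ to $L^2$. Fix a nonzero $g\in C_0^\infty(\R_+)$ with $g\geq0$, and put
\begin{equation}\label{A}
\A(t)=L(t)+z(t)+g\la g,\cdot\,\ra .
\end{equation}
This is a holomorphic family of operators from $\D$ to $\D^*$.

\begin{lem}\label{lem-coercive}
There are $c,C>0$ such that for small $t$ and all $u\in\D$
\begin{equation}\label{coercive}
\re\la u,\A(t)u\ra\geq c\,\q(u),\qquad|\im\la u,\A(t)u\ra|\leq C\,|\im t|\,\q(u).
\end{equation}
\end{lem}

\begin{proof}
Since $\A(t)$ is symmetric for real $t$, it suffices to prove the first bound at $t=0$. We have $L(0)\geq0$. Since $a(s_*)>0$, the form of $\A(0)$ is a compact perturbation of a coercive form on $\D$. So we only need to show that its kernel in $\D$ is trivial.

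An element $u$ of this kernel satisfies $L(0)u=0$ and $\la g,u\ra=0$. Let $e^\omega=\min\{(R+r)^{1/2},m\}$, with $R$ so large that $|\omega'|\leq\delta_0$ and $|\omega'|^2\leq a(s_*)/\la r\ra$. Testing the equation with $e^{2\omega}u$ and using \eqref{N-bound} we get
$$
\q(e^\omega u)\leq C\|\la r\ra^{-1}e^\omega u\|^2 .
$$
The contribution of large $r$ to the right hand side can be absorbed in the left hand side. Letting $m\to\infty$ we find $u\in L^2$. Hence $u=I^T\psi$ with $H_{s_*}\psi=E(s_*)\psi$. By Proposition \ref{prop-basic}(i), $u$ is a multiple of a positive function, and $\la g,u\ra=0$ forces $u=0$.
\end{proof}

\subsection{Continuation around the critical point}
By \eqref{tau}, the set of small $t$ with $z(t)\notin[0,\infty)$ consists of $n$ open sectors in the coordinate $\tau$. One of them contains the negative $t$-axis, where $L(t)$ has a nontrivial kernel. We show that the same is true in all of them.

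\begin{lem}\label{lem-gevrey}
There is a constant $C_0$ such that $\|\la r\ra^{1/2}\A(t)^{-j}g\|\leq(C_0j^2)^j$ for all $j\geq1$ and all small $t$.
\end{lem}

\begin{proof}
Let $\sigma=\min\{\la r\ra^{1/2},m\}$. Conjugation by $e^{\theta\sigma}$ changes the form of $\A(t)$ by $O(\theta)\,\q$, uniformly in $m$ and $t$. For the kinetic term this follows from $|\sigma'|\leq\la r\ra^{-1/2}$, and for the rank one term it is obvious. For $N(t)$ it follows from the Schwarz lemma, because $e^{\theta\sigma}\la r\ra N(t)\la r\ra e^{-\theta\sigma}$ is holomorphic in $\theta$ and bounded for $|\theta|\leq\delta_0$.

The conjugated form is therefore coercive for $0\leq\theta\leq\theta_0$, with some $\theta_0>0$. Put $|v|_\theta=\|\la r\ra^{1/2}e^{\theta\la r\ra^{1/2}}v\|$. Letting $m\to\infty$ we obtain $|\la r\ra^{-1}\A(t)^{-1}v|_\theta\leq C|v|_\theta$. Since $\la r\ra e^{-\eta\la r\ra^{1/2}}\leq C\eta^{-2}$, it follows that
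$$
|\A(t)^{-1}v|_{\theta-\eta}\leq C\eta^{-2}|v|_\theta,\qquad 0<\eta\leq\theta\leq\theta_0 .
$$
Apply this $j$ times with $\eta=\theta_0/j$.
\end{proof}

\begin{lem}\label{lem-sectors}
For every small $t$ with $z(t)\notin[0,\infty)$ the operator $L(t)$ has a nontrivial kernel in $H_0^1(\R_+)$.
\end{lem}

\begin{proof}
By \eqref{coercive}, the form of $\A(t)$ takes its values in a sector $|\arg w|\leq C_1|t|$. Call $t\neq0$ {\it admissible} if $|\arg z(t)|\geq2C_1|t|$, where $\arg$ takes values in $(-\pi,\pi]$. For admissible $t$,
$$
|\la u,(\A(t)-z(t))u\ra|\geq c\,|t|\,\big(\q(u)+|z(t)|\,\|u\|^2\big).
$$
So $\A(t)-z(t)$ is invertible from $H^1_0$ to $H^{-1}$, and we can make a second reduction to the scalar function
$$
F(t)=1-\la g,(\A(t)-z(t))^{-1}g\ra .
$$
By \eqref{A}, $L(t)$ has a nontrivial kernel if and only if $F(t)=0$. In particular $F(t)=0$ for small $t<0$.

{\it Step 1: $F$ is exponentially small.} For small $\rho>0$ let $M$ be the integer part of $\eta\rho^{-n/2}$. Here $\eta>0$ is independent of $\rho$ and so small that $C_0M^2|z(t)|\leq e^{-1}$ for $|t|\leq\rho$. By Lemma \ref{lem-gevrey} the function
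$$
F_M(t)=1-\sum_{j=0}^{M-1}z(t)^j\la g,\A(t)^{-j-1}g\ra
$$
is holomorphic in the disc $|t|\leq\rho$, and bounded there uniformly in $\rho$. For admissible $t$ with $\rho/2\leq|t|\leq\rho$, the resolvent identity gives
\begin{equation}\label{remainder}
|F(t)-F_M(t)|=\big|z(t)^M\la g,(\A(t)-z(t))^{-1}\A(t)^{-M}g\ra\big|\leq C\rho^{-1}e^{-M}.
\end{equation}
Thus $|F_M|\leq C\rho^{-1}e^{-M}$ on the segment $[-\rho,-\rho/2]$. Apply the two-constants theorem in the disc slit along this segment. It shows that $|F_M|\leq C(\rho^{-1}e^{-M})^\vartheta$ on $|t|=\rho/2$, where $\vartheta\in(0,1)$ does not depend on $\rho$ by scaling. Using \eqref{remainder} again we conclude that
\begin{equation}\label{flat}
|F(t)|\leq C\exp(-c|t|^{-n/2})\qquad\text{for all small admissible }t.
\end{equation}

{\it Step 2: $F$ vanishes.} Fix one of the $n$ sectors. The function $\zeta=(-z(t))^{-1/2}$ maps it conformally onto a region $\{\re\zeta>0,\ |\zeta|>\zeta_0\}$. There $|t|$ is comparable to $|\zeta|^{-2/n}$, and
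$$
|\arg z|=\pi-2|\arg\zeta|\geq2\,\re\zeta/|\zeta| .
$$
Put $\zeta=w+w^{1-\alpha}$ with $\alpha=1/(2n)$, and let $\re w\geq w_0$ with $w_0$ large. Then $|\zeta|$ is comparable to $|w|$, and $\re\zeta\geq\sin(\pi\alpha/2)|w|^{1-\alpha}$. Since $\alpha<2/n$, the corresponding points $t$ are admissible.

By \eqref{flat}, $F$ becomes a holomorphic function of $w$ in a closed half-plane, bounded by $Ce^{-c|w|}$. Such a function vanishes identically \cite[\S5.8]{ti}. So $L(t)$ has a nontrivial kernel on an open subset of the sector.

Finally, on the whole sector $L(t):H^1_0\to H^{-1}$ is a holomorphic compact perturbation of the invertible operator $-\frac14 d^2/dr^2-z(t)$. The analytic Fredholm theorem completes the proof.
\end{proof}

\subsection{Embedded eigenvalues}
If $n$ is odd, then $z(t)>0$ for small $t>0$.

\begin{lem}\label{lem-embedded}
Let $n$ be odd. For every small $t>0$ there is $u_t\in H_0^1(\R_+)$ with
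$$
L(t)u_t=0,\qquad\la g,u_t\ra=1,\qquad\q(u_t)\leq C,
$$
where $C$ does not depend on $t$.
\end{lem}

\begin{proof}
For small $t>0$ we have $z'(t)>0$ and $z(t)\leq Ct\,z'(t)$. Let $t'=t+i\eps$, where $\eps>0$ is so small that $\im z(t')\geq\eps z'(t)/2$ and $\re z(t')\leq2z(t)$. By Lemma \ref{lem-sectors} there is $u\neq0$ with $L(t')u=0$. It satisfies
$$
\la u,\A(t')u\ra-z(t')\|u\|^2=|\la g,u\ra|^2 .
$$
The imaginary part of this identity and \eqref{coercive} give $z'(t)\|u\|^2\leq C\q(u)$. The real part then gives
$$
c\,\q(u)\leq Ct\,\q(u)+|\la g,u\ra|^2 .
$$
For small $t$ we may thus normalize $\la g,u\ra=1$, and then $\q(u)\leq C$ and $\|u\|^2\leq C/z'(t)$. Let $u_t$ be a weak limit point in $H^1_0$ as $\eps\searrow0$.
\end{proof}

\begin{lem}\label{lem-decay}
The functions $u_t$ satisfy $\|\la r\ra^{-1}e^{\delta_0r}u_t\|\leq C$ uniformly for small $t>0$.
\end{lem}

\begin{proof}
Write $u=u_t$. Then $u\in H^2$ and
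$$
u''=qu+v,\qquad q=4\Big(\frac{a(s)}{\la r\ra}-z(t)\Big),\qquad v=4N(t)u\in L^1(\R_+).
$$
The function $q$ is monotone and has a negative limit. Hence, for a nonzero solution of $w''=qw$, the quantity $|w'|^2+|q||w|^2$ tends to a finite positive limit at infinity. Since $u$ and $u'$ tend to zero, variation of constants gives
\begin{equation}\label{volterra}
u(r)=\int_r^\infty G(r,r')v(r')\,dr'.
\end{equation}
Here $G(\cdot,r')$ solves the homogeneous equation with $G(r',r')=0$ and $\partial_rG(r',r')=-1$. We have $|G|\leq C_t$, with a constant depending on $t$.

Let $\omega=\delta_0\min\{r,m\}$ and $B_m=\|\la r\ra^{-1}e^\omega u\|$. By \eqref{N-bound}, $\|\la r\ra e^\omega v\|\leq CB_m$. Since $\omega$ is nondecreasing, \eqref{volterra} gives $e^{\omega(r)}|u(r)|\leq C_t\,r^{-1/2}B_m$. For every $R\geq1$ we therefore have
\begin{equation}\label{absorb}
B_m\leq e^{\delta_0R}\,\q(u)^{1/2}+C_tR^{-1}B_m .
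\end{equation}
Choosing $R\geq2C_t$ and letting $m\to\infty$ shows that $B_\infty=\|\la r\ra^{-1}e^{\delta_0r}u\|$ is finite, and that $\|\la r\ra e^{\delta_0r}v\|\leq CB_\infty$.

Now we remove the dependence on $t$. There is $R_1$ such that $|q|\leq\delta_0^2$ on $[R_1,\infty)$ for all small $t$. Consequently $|G(r,r')|\leq\delta_0^{-1}e^{\delta_0(r'-r)}$ for $R_1\leq r\leq r'$. Equation \eqref{volterra} then gives $e^{\delta_0r}|u(r)|\leq Cr^{-1/2}B_\infty$ for $r\geq R_1$, with $C$ independent of $t$. So \eqref{absorb} holds for $m=\infty$ and $R\geq R_1$ with a uniform constant, and the claim follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-1}]
Suppose first that $n$ is odd. Let $u_0$ be a weak limit point of $u_t$ in $\D$ as $t\searrow0$. By Lemmas \ref{lem-embedded} and \ref{lem-decay},
$$
L(0)u_0=0,\qquad\la g,u_0\ra=1,\qquad e^{\delta_0r/2}u_0\in L^2 .
$$
Hence $E(s_*)$ is an eigenvalue of $H_{s_*}$, and $u_0$ is a nonzero multiple of $I^T\psi$, where $\psi$ is the positive ground state. This contradicts Lemma \ref{lem-slow}.

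Suppose now that $n$ is even. For small $t>0$ we then have $z(t)<0$, and $L(t)$ has a nontrivial kernel by Lemma \ref{lem-sectors}. The operator $S=\A(t)-z(t)$ is positive, and $\la g,S^{-1}g\ra=1$. The Cauchy--Schwarz inequality gives $|\la g,u\ra|^2\leq\la u,Su\ra$, that is, $L(t)\geq0$. Thus $\widetilde E(s)<-s^2/4$ is the lowest eigenvalue of $H_s$ in $\HH$, and Proposition \ref{prop-basic} implies $E(s)=\widetilde E(s)$. So $E$ is analytic across $s_*$, contrary to the definition of $s_*$.

Therefore $\widetilde E$ does not exist. If $\varrho(Z)>s_*$, then $\sum e_n(-s)^n$ would agree with $E$ on $[0,s_*)$ and would be such a function. Hence $\varrho(Z)\leq s_*$.
\end{proof}

\section{\bf The hydride ion}\label{sec-hydride}

In this section $Z=1$.

\begin{thm}\label{thm-2}
For the hydride ion $\varrho(1)\leq s_*\leq0.999$. In particular, the coefficients $e_n$ are unbounded and the M\o ller--Plesset series $\sum_ne_n$ diverges.
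\end{thm}

To apply Lemma \ref{lem-crit} we need quantitative information on $J$, which is not known explicitly. We compare it with
$$
V(r)=\frac1r-\frac{3/2}{e^{3r/2}-1}=\frac34\Big(1-\mathcal L\Big(\frac{3r}4\Big)\Big),\qquad\mathcal L(x)=\coth x-\frac1x .
$$
The Langevin function $\mathcal L$ is increasing and concave on $\R_+$. So $V$ is positive, decreasing and convex, with $V(0)=3/4$. The function $Y_0(r)=rV(r)$ increases from $0$ to $1$. A direct calculation gives
\begin{equation}\label{riccati}
V'+\frac{2V}r-V^2=\frac32\Big(\frac1r-V\Big).
\end{equation}

\begin{lem}\label{lem-compare}
For all $r>0$ we have $2|Y(r)-Y_0(r)|\leq0.095\sqrt r$.
\end{lem}

\begin{proof}
The operator $h+V$ is a Schr\"odinger operator with a Hulth\'en potential. It has the positive eigenfunction $r^{-1}(e^{-r/4}-e^{-7r/4})$ with eigenvalue $-1/32$, so $h+V\geq-1/32$. By \eqref{parts},
$$
\E(\varphi)=2\la\varphi,(h+V)\varphi\ra+\int_0^\infty(Y'-Y_0')^2\,dr-\int_0^\infty(Y_0')^2\,dr .
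$$
In Appendix \ref{app-2} we show that $\E(\varphi)<-0.48779$ and $\int_0^\infty(Y_0')^2dr<0.42754$. Therefore
$$
\int_0^\infty(Y'-Y_0')^2\,dr\leq-0.48779+0.0625+0.42754=0.00225<0.0475^2 .
$$
Since $Y(0)=Y_0(0)=0$, the Cauchy--Schwarz inequality proves the claim.
\end{proof}

\begin{lem}\label{lem-pointwise}
Let $p=\frac75V$ in \eqref{Lambda}. Then $r\Lambda_1(r)\geq0.001$ for all $r>0$.
\end{lem}

\begin{proof}
By \eqref{riccati},
$$
r\Lambda_1=m(r)+2(Y-Y_0),\qquad m(r)=0.05+r\,c(V(r)),\qquad c(V)=0.25\,V-0.28\,V^2 .
$$
The function $m=0.05+Y_0\,(0.25-0.28V)$ is increasing, since both factors are positive and increasing. We use the values
$$
V(1)=0.5691\ldots,\qquad V(3)=0.3164\ldots,\qquad V(4)=0.24627\ldots
$$
For $r\leq4$ it suffices, by Lemma \ref{lem-compare}, to show that $m(r)-0.001\geq0.095\sqrt r$.

\underline{$0<r\leq1$}. The function $d=\frac34-V$ is increasing and concave, so $0.18\,r\leq d\leq0.181$. Hence
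$$
c(V)=0.03+0.17\,d-0.28\,d^2\geq0.03+0.021\,r .
$$
Using $r^2\geq\frac43r-\frac49$ we get
$$
m(r)-0.001\geq0.0396+0.058\,r\geq2\sqrt{0.0396\cdot0.058\,r}\geq0.095\sqrt r .
$$

\underline{$1\leq r\leq3$}. Here $0.316\leq V\leq0.57$. The concave function $c$ exceeds $0.05$ at both ends of this interval. So $m(r)-0.001\geq0.049+0.05\,r\geq0.098\sqrt r$.

\underline{$3\leq r\leq4$}. We have $m(r)-0.001\geq m(3)-0.001\geq0.199\geq0.095\sqrt r$.

\underline{$r\geq4$}. Since $Y$ is increasing and $Y_0\leq1$, Lemma \ref{lem-compare} gives
$$
Y(r)-Y_0(r)\geq Y(4)-1\geq Y_0(4)-0.095-1\geq-0.11 .
$$
On the other hand $m(r)\geq m(4)>0.228$. Hence $r\Lambda_1\geq0.008$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-2}]
Let $p=\frac75V$ and $0.999\leq s\leq1$. Since $p\geq0$ and $J\leq1/r$, Lemma \ref{lem-pointwise} gives
$$
\Lambda_s=\Lambda_1-(1-s)\big(J-\tfrac p2\big)\geq\frac{0.001-(1-s)}{r}\geq0 .
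$$
By Lemma \ref{lem-crit}, $E(s)=-s^2/4$ on $[0.999,1]$. Thus $s_*\leq0.999$ by \eqref{star-bound}, and Theorem \ref{thm-1} completes the proof.
\end{proof}

\begin{rem}
The constant $0.999$ is not meant to be sharp. If one inserts the numerical values $\eps_0\approx-0.046$ and $\gamma\approx0.40$, the first order approximation $2\eps_0+s\gamma$ of $E(s)$ meets $-s^2/4$ near $s=0.2$. This is only an indication of the true size of $s_*$, and it is not used above.
\end{rem}

\appendix

\section{\bf }\label{app-1}

\begin{proof}[Proof of Proposition \ref{prop-basic}]
For $s>0$, trial functions $I_su$ with $u$ spread out far from the origin give $E(s)\leq-s^2/4$. Also $E(0)=2\eps_0<0$.

(i) The semigroup of $H_s^{\rm loc}$ improves positivity. The operator $(1+s)(K_1+K_2)$ is bounded and preserves positivity. By the Dyson expansion the semigroup of $H_s$ improves positivity as well, and (i) follows from \cite[Thm.~XIII.44]{rs}.

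(ii) Since the interaction in \eqref{Hs} is attractive, $E(s)\leq2\inf\sigma(f_s)$. Thus $f_s\geq E(s)/2$, so a single electron can never escape first.

Choose smooth real functions on $\R^6$ with $j_0^2+j_1^2+j_2^2=1$, homogeneous of degree zero outside the unit ball. Outside that ball we require $|x_1|\leq|x_2|/2$ on ${\rm supp}\,j_1$, $|x_2|\leq|x_1|/2$ on ${\rm supp}\,j_2$, and $|x_1|/4\leq|x_2|\leq4|x_1|$ on ${\rm supp}\,j_0$.

The commutators $[K_1,j_i]$ are compact from $H^1$ to $L^2$. Indeed, for fixed $x_2$ they are Hilbert--Schmidt operators in $x_1$, with norm tending to zero as $|x_2|\to\infty$. The same holds for $K_1j_0$ and $K_1j_2$, for the analogous terms with $K_2$, and, with $X$ in place of $x_2$, for $[P_s,j_0]$. The IMS error $\sum|\nabla j_i|^2$ is form compact. So are the local interactions of electron 2 on ${\rm supp}\,j_1$, those of electron 1 on ${\rm supp}\,j_2$, and $\mathcal V_s^{\rm loc}$ on ${\rm supp}\,j_0$. Hence every sequence $\Psi_m\rightharpoonup0$ in $H^1$ satisfies
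\begin{equation}\label{ims}
\la\Psi_m,H_s\Psi_m\ra\geq\tfrac12E(s)\big(\|j_1\Psi_m\|^2+\|j_2\Psi_m\|^2\big)+\la j_0\Psi_m,k_s\,j_0\Psi_m\ra+o(1).
\end{equation}
It follows that $\inf\sigma_{\rm ess}(H_s)\geq\min\{E(s)/2,-s^2/4\}$. Together with (i) and analytic perturbation theory this proves (ii).

(iii) We have $s>0$ because $E(0)<0$. Suppose that $a(s)\leq0$. Then $1+s\leq Z/2$, so $Z>2$ and $\kappa\geq\frac{27}{32}Z$. The trial function $\varphi\otimes\varphi$ and \eqref{virial} give
$$
E(s)\leq2\eps_0+s\gamma=-\kappa^2+(1+s)\gamma\leq-\kappa\Big(\kappa-\frac Z2\Big)<-\frac{Z^2}{16}<-\frac{s^2}4 ,
$$
a contradiction. Hence $a(s)>0$.

If the last assertion were false, there would be normalized $\Psi_m$ with $P_s\Psi_m=0$ and $\la\Psi_m,(H_s-E(s))\Psi_m\ra\to0$. This sequence is bounded in $H^1$. Any nonzero weak limit point would be a ground state annihilated by $P_s$, which is excluded by (i). So $\Psi_m\rightharpoonup0$, and $P_sj_0\Psi_m=[P_s,j_0]\Psi_m\to0$. Since $k_s-E(s)\geq\frac3{16}s^2Q_s$, inequality \eqref{ims} gives
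$$
\liminf_{m\to\infty}\,\la\Psi_m,(H_s-E(s))\Psi_m\ra\geq s^2/8,
$$
again a contradiction.
\end{proof}

\section{\bf }\label{app-2}

We verify the two numerical bounds used in Lemma \ref{lem-compare}.

\begin{lem}
We have $\int_0^\infty(Y_0')^2dr=\frac54-\frac{\pi^2}{12}<0.42754$, and $\E(\varphi)<-0.48779$ for $Z=1$.
\end{lem}

\begin{proof}
Let $b(x)=1/(e^x-1)$, so that $Y_0(r)=1-xb(x)$ with $x=3r/2$. We have
$$
((xb)')^2=(xb^2)'+x^2(b')^2,\qquad6(b')^2=b'-b''' .
$$
Hence $((xb)')^2$ has the primitive
$$
xb^2+\frac16\big(x^2b-x^2b''+2xb'-2b\big)-\frac13\int_0^x\xi\,b(\xi)\,d\xi .
$$
Its limits at $0$ and $\infty$ are $-5/6$ and $-\pi^2/18$. Multiplying their difference by $3/2$ gives the first claim.

For the second claim let $\phi$ be the normalized multiple of $e^{-8r}+\frac12e^{-3r}$. Then $\phi^2=\sum_iw_i\rho_{\alpha_i}$, where $\rho_\alpha=\alpha^3e^{-\alpha r}/(8\pi)$ and $(\alpha_1,\alpha_2,\alpha_3)=(16,11,6)$. The weights add up to one and are proportional to $(\frac1{4096},\frac1{1331},\frac1{864})$, so
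$$
w_1=0.1134027\ldots,\qquad w_2=0.3489840\ldots,\qquad w_3=0.5376131\ldots
$$
The Coulomb integral of $\rho_\alpha$ and $\rho_\beta$ equals
$$
C(\alpha,\beta)=\frac{\alpha\beta(\alpha^2+3\alpha\beta+\beta^2)}{2(\alpha+\beta)^3}.
$$
Thus
\begin{align*}
T&:=\|\nabla\phi\|^2=64w_1+24w_2+9w_3=20.47191\ldots,\\
A&:=2\la\phi,|x|^{-1}\phi\ra=16w_1+11w_2+6w_3=8.87894\ldots,\\
B&:=\sum_{i,j}w_iw_j\,C(\alpha_i,\alpha_j)=2.55869\ldots
\end{align*}
Minimizing $\E$ over the dilations of $\phi$ yields
$$
\E(\varphi)\leq-\frac{(A-B)^2}{4T}\leq-\frac{6.3202^2}{81.888}<-0.48779 . \qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfhm} J.~D.~Baker, D.~E.~Freund, R.~N.~Hill, J.~D.~Morgan III: Radius of convergence and analytic behavior of the $1/Z$ expansion. {\it Phys. Rev. A} {\bf 41} (1990), 1247.

\bibitem{bbl} R.~Benguria, H.~Brezis, E.~H.~Lieb: The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules. {\it Comm. Math. Phys.} {\bf 79} (1981), 167.

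\bibitem{bk} J.~Breuer, H.~Kova\v{r}\'{\i}k: Resonances at the threshold for Pauli operators in dimension two. arXiv preprint (2023).

\bibitem{ct} J.~M.~Combes, L.~Thomas: Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. {\it Comm. Math. Phys.} {\bf 34} (1973), 251.

\bibitem{fh} R.~Froese, I.~Herbst: Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators. {\it Comm. Math. Phys.} {\bf 87} (1982), 429.

\bibitem{hh} M.~S.~Herman, G.~A.~Hagedorn: Does M\o ller--Plesset perturbation theory converge? A look at two-electron systems. {\it Int. J. Quantum Chem.} {\bf 109} (2009), 210.

\bibitem{hhs} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, B.~Simon: A multiparticle Coulomb system with bound state at threshold. {\it J. Phys. A} {\bf 16} (1983), 1125.

\bibitem{hjl} D.~Hundertmark, M.~Jex, M.~Lange: Quantum systems at the brink: helium-type systems. arXiv:1908.04883.

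\bibitem{jn} A.~Jensen, G.~Nenciu: The Fermi golden rule and its form at thresholds in odd dimensions. {\it Comm. Math. Phys.} {\bf 261} (2006), 693.

\bibitem{ks} M.~Klaus, B.~Simon: Coupling constant thresholds in nonrelativistic quantum mechanics II. {\it Comm. Math. Phys.} {\bf 78} (1980), 153.

\bibitem{lass} M.~L.~Leininger, W.~D.~Allen, H.~F.~Schaefer III, C.~D.~Sherrill: Is M\o ller--Plesset perturbation theory a convergent ab initio method? {\it J. Chem. Phys.} {\bf 112} (2000), 9213.

\bibitem{li} E.~H.~Lieb: Thomas--Fermi and related theories of atoms and molecules. {\it Rev. Mod. Phys.} {\bf 53} (1981), 603.

\bibitem{mbl} A.~Marie, H.~G.~A.~Burton, P.-F.~Loos: Perturbation theory in the complex plane: exceptional points and where to find them. {\it J. Phys.: Condens. Matter} {\bf 33} (2021), 283001.

\bibitem{mp} C.~M\o ller, M.~S.~Plesset: Note on an approximation treatment for many-electron systems. {\it Phys. Rev.} {\bf 46} (1934), 618.

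\bibitem{ockj} J.~Olsen, O.~Christiansen, H.~Koch, P.~J\o rgensen: Surprising cases of divergent behavior in M\o ller--Plesset perturbation theory. {\it J. Chem. Phys.} {\bf 105} (1996), 5082.

\bibitem{rs} M.~Reed, B.~Simon: {\it Methods of Modern Mathematical Physics IV}. Academic Press, 1978.

\bibitem{re} W.~P.~Reinhardt: Dilatation analyticity and the radius of convergence of the $1/Z$ perturbation expansion: comment on a conjecture of Stillinger. {\it Phys. Rev. A} {\bf 15} (1977), 802.

\bibitem{sgwa} A.~V.~Sergeev, D.~Z.~Goodson, S.~E.~Wheeler, W.~D.~Allen: On the nature of the M\o ller--Plesset critical point. {\it J. Chem. Phys.} {\bf 123} (2005), 064105.

\bibitem{sw} E.~Skibsted, X.~P.~Wang: Spectral analysis of $N$-body Schr\"odinger operators at two-cluster thresholds. arXiv:2304.11904.

\bibitem{st1} F.~H.~Stillinger: Ground-state energy of two-electron atoms. {\it J. Chem. Phys.} {\bf 45} (1966), 3623.

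\bibitem{st2} F.~H.~Stillinger: M\o ller--Plesset convergence issues in computational quantum chemistry. {\it J. Chem. Phys.} {\bf 112} (2000), 9711.

\bibitem{ti} E.~C.~Titchmarsh: {\it The Theory of Functions}, 2nd ed. Oxford University Press, 1939.

\bibitem{tlo} A.~V.~Turbiner, J.~C.~L\'opez Vieyra, H.~Olivares Pil\'on: Three-body quantum Coulomb problem: analytic continuation. arXiv:1506.07403.

\bibitem{wa} X.~P.~Wang: Gevrey estimates of the resolvent and sub-exponential time-decay of solutions. {\it J. Math. Pures Appl.} {\bf 135} (2020), 284.

\end{thebibliography}

\end{document}
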